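# Fixed subgroups of free group automorphisms via minimum cuts

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of the Martino–Ventura structure theorem for fixed subgroups of automorphisms of free groups. Train tracks and laminations are replaced by a counting argument and a pigeonhole argument on the boundary of the group. Finite generation of fixed subgroups and the Bestvina–Handel rank bound are obtained along the way. We also show that one clause of the global form of the theorem is false as originally printed, and we prove the corrected statement.

## 1. Introduction

Let $F$ be a free group of finite rank $n$. Automorphisms act on the left, and "cyclic" includes "trivial". Two automorphisms are *isogredient* if they are conjugate by an inner automorphism.

Gersten [G] proved that $\operatorname{Fix}\varphi$ is finitely generated for every $\varphi\in\operatorname{Aut}F$. Bestvina and Handel [BH] proved that its rank is at most $n$, using relative train tracks. Sela [Se], Paulin [P] and Gaboriau–Levitt–Lustig [GLL] reproved this bound using $\mathbb R$-trees. Collins and Turner [CT] described the fixed subgroups of rank $n$, and Martino and Ventura [MV] treated arbitrary rank.

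To my knowledge, the proof in [MV] is the only published proof of the general structure theorem. It uses relative train tracks [BH, DV], the improved relative train tracks and attracting laminations of [BFH], and a long case analysis. We first reprove its strongest form, [MV, Theorem 6.4], in full.

**Theorem A.** *Let $\Phi\in\operatorname{Out}F$, and suppose that $\mathcal P=\{\psi\in\Phi:\operatorname{Fix}\psi\text{ is not cyclic}\}$ is nonempty. Then $\mathcal P$ has finitely many isogredience classes. They have representatives $\varphi_1,\dots,\varphi_k$, which may be chosen to include any given element of $\mathcal P$, such that one of the following holds.*

*(i) There is a free factor $A_1*\dots*A_l$ of $F$, with each $A_j\ne F$ and the conjugacy class of each $A_j$ invariant under $\Phi$, such that each $\operatorname{Fix}\varphi_i$ lies in a $\varphi_i$-invariant $A_j$.*

*(ii) $F=A*B$ with $A,B$ nontrivial and $\varphi_1$-invariant, and*
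$$\operatorname{Fix}\varphi_1=(A\cap\operatorname{Fix}\varphi_1)*(B\cap\operatorname{Fix}\varphi_1),\qquad B\cap\operatorname{Fix}\varphi_1\cong\mathbb Z .$$
*For each $i\ge2$, one of $A,B$ is $\varphi_i$-invariant and contains $\operatorname{Fix}\varphi_i$.*

*(iii) $F=A*\langle y\rangle$ with $y\neq1$, where $A$ is invariant under every $\varphi_i$ and contains $\operatorname{Fix}\varphi_i$ for $i\geq 2$. There are nontrivial $h,h'\in A$, with $h$ not a proper power, such that*
$$\varphi_1(y)=h'y,\qquad \varphi_1(h)=h'hh'^{-1},\qquad \operatorname{Fix}\varphi_1=(A\cap\operatorname{Fix}\varphi_1)*\langle y^{-1}hy\rangle .$$

In particular, if $\operatorname{Fix}\varphi$ is not cyclic, then either it lies in a proper $\varphi$-invariant free factor, or (ii) or (iii) holds with $\varphi_1=\varphi$. This is [MV, Theorem 1.3]. Iterating it gives the global description.

**Theorem B.** *Let $\varphi\in\operatorname{Aut}F$ with $\operatorname{Fix}\varphi\ne1$. There is a decomposition*
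$$F=K_1*\dots*K_r*L_0*\langle y_1\rangle*L_1*\dots*\langle y_s\rangle*L_s ,$$
*with the $K_i$ nontrivial, the $y_j$ primitive and the $L_j$ possibly trivial, having the following properties. The $K_i$ and the subgroups*
$$H_j=K_1*\dots*K_r*L_0*\langle y_1\rangle*\dots*\langle y_j\rangle*L_j$$
*are $\varphi$-invariant. There are nontrivial $w_i\in K_i$ and nontrivial $h_j,h_j'\in H_j$ $(0\le j<s)$, with $w_i,h_j$ not proper powers, such that*
$$\varphi(y_{j+1})=h_j'y_{j+1},\qquad \varphi(h_j)=h_j'h_jh_j'^{-1},$$
*and $\operatorname{Fix}\varphi$ has the basis*
$$w_1,\dots,w_r,\quad y_1^{-1}h_0y_1,\dots,y_s^{-1}h_{s-1}y_s .$$

**A necessary correction.** With $L=L_0*\dots*L_s$, Theorem B is the main result [MV, Theorem 1.4], with one difference. There, $H_j$ is defined without the factors $L_0,\dots,L_j$. *That version is false*, and Section 6 gives a counterexample of rank 4. The slip is in the last step of the deduction of Theorem 1.4 from Theorem 1.3, where elements of $H_s*L$ are treated as elements of $H_s$. Theorem B keeps every other assertion.

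**What is new.** Apart from this correction, the contribution is the proof. Say that $W\subseteq F$ *fills* if there is no free splitting of $F$ in which every element of $W$ is elliptic. All the dynamical machinery is replaced by the following statement, which we prove directly in Section 3.

**Theorem C.** *Let $n\ge 2$, and let $W$ be a union of non-cyclic subgroups of $F$. If $W$ fills, then some free splitting of $F$ is invariant under all automorphisms that preserve the conjugacy class of each element of $W$.*

The long case analysis is replaced by choosing an invariant splitting with as many edges as possible.

We use only textbook facts about free groups, their boundaries and actions on trees [S], together with the construction of a tree from a nested family of sets [D]. Our counting facts about minimum cuts are classical in graph theory [DKL]; see [EP, K] for ends of graphs. Cutting the boundary along a pattern of lines is an idea of Otal [O] and Cashen–Macura [CM]. Lemma 2 is standard (compare [GLL]), and the first half of Lemma 5 is Whitehead's argument [W]. The main new step is Proposition 3.

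## 2. Free splittings

Assume $n\geq2$, and identify $F$ with $\operatorname{Inn}F$. Then $\psi g\psi^{-1}=\psi(g)$, so $\operatorname{Fix}\psi$ is the centralizer of $\psi$ in $F$.

A *(free) splitting* is a minimal action of $F$ on a simplicial tree $T$, not a point, with trivial edge stabilizers. We erase vertices of valence two. Equivalently, edge stabilizers are trivial, $T/F$ is finite, and all valences in $T$ are at least 3.

The *size* $|T|$ is the number of edges of $T/F$. It is at most $3n-3$: if $T/F$ has $V$ vertices with trivial group, then $3V\le2|T|$ and $n\ge|T|-V+1$. For $F\le G\le\operatorname{Aut}F$, the splitting is *$G$-invariant* if the action extends to $G$.

We use these standard facts.

- Suitable representatives of the nontrivial vertex stabilizers $F_v$ are proper subgroups whose free product is a free factor of $F$.
- A nontrivial elliptic element fixes exactly one vertex. A subgroup consisting of elliptic elements fixes a vertex.
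- Collapsing some, but not all, orbits of edges gives a splitting.

We call a subset of $F$ *elliptic* if each of its elements is elliptic.

**Blowing up.** Let $T$ be $G$-invariant (possibly $G=F$), and let $v$ be a vertex. Let $S$ be a $G_v$-tree, not a point, on which $F_v$ acts with trivial edge stabilizers and finite quotient. Choose a $G_v$-equivariant map from the edges at $v$ to the vertices of $S$. Replace each vertex of $Gv$ by a copy of $S$, and reattach the edges equivariantly using this map.

Suppose that in the new tree no vertex has valence one and the attaching points have valence at least 3. Then we obtain a $G$-invariant splitting of larger size. These conditions are automatic if $S$ is a minimal $F_v$-tree.

**Lemma 1.** *(a) Let $T$ have maximal size among the splittings in which $W$ is elliptic. Then the vertex groups of $T$ are elliptic in every splitting in which $W$ is elliptic.*

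*(b) Every filling set has a finite filling subset.*

*Proof.* (a) If $F_v$ is not elliptic in such a splitting $T'$, blow up $v$ using the minimal $F_v$-subtree of $T'$. The size increases and $W$ remains elliptic, a contradiction.

(b) Suppose that no finite subset of $W$ fills. Choose a finite $W_0\subseteq W$ for which the maximal size in (a) is least, and let $T$ realize that size. For $w\in W$, a splitting of maximal size for $W_0\cup\{w\}$ also has maximal size for $W_0$. By (a), its vertex groups are elliptic in $T$, and hence so is $w$. Thus $W$ does not fill. ∎

From now on, fixing an edge means fixing it pointwise.

**Lemma 2.** *Let $G\le\operatorname{Aut}F$ be generated by the coset $\Phi\in \operatorname{Out}F$, and let $T$ be a $G$-invariant splitting. Let $\psi\in\Phi$.*

*(a) If $\psi$ fixes an edge $e$, then the subgroup of $G$ fixing $e$ is $\langle\psi\rangle$, and no other element of $\Phi$ fixes $e$. If $\psi$ also fixes $ge$, where $g\in F$, then $g\in\operatorname{Fix}\psi$.*

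*(b) If $\operatorname{Fix}\psi$ is not cyclic, then $\psi$ fixes a vertex. Its fixed subtree $T^\psi$ is $\operatorname{Fix}\psi$-invariant, so it contains the axis or fixed vertex of each nontrivial element of $\operatorname{Fix}\psi$.*

*Proof.* (a) We have $G=F\langle\psi\rangle$ and $\Phi=F\psi$, and $F$ acts freely on edges. This gives the first sentence. For the second, $\psi$ and $g\psi g^{-1}$ both fix $ge$, so they are equal.

(b) If $\psi$ fixes no vertex, it has an axis or inverts a unique edge, and its centralizer $\operatorname{Fix}\psi$ preserves this line or edge. It acts faithfully there and is torsion-free, so it is cyclic. The rest follows because $\operatorname{Fix}\psi$ commutes with $\psi$. ∎

## 3. Minimum cuts

Let $X=\partial F$, the Cantor set of infinite reduced words in a basis. The action of $F$ on $X$ extends to an action of $\operatorname{Aut}F$ by homeomorphisms. The *cylinder* $[g]$ consists of the words beginning with $g$.

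A *cut* is a clopen subset of $X$ other than $\emptyset$ and $X$. It is a finite union of cylinders. A cut $A$ *splits* a set $Y$ if both $A$ and its complement $A^c$ meet $Y$. Two cuts $A,B$ *cross* if the four *corners* $A\cap B$, $A\cap B^c$, $A^c\cap B$, $A^c\cap B^c$ are nonempty.

A nontrivial $w\in F$ fixes exactly two points of $X$, the ends of its axis in the Cayley tree. Call this pair the *line* of $w$. Fix a finite set $W\subseteq F\setminus\{1\}$, and let $\mathcal L$ be the set of lines of conjugates of elements of $W$.

For $Y\subseteq X$, let $\delta Y$ be the set of lines of $\mathcal L$ with exactly one end in $Y$. Only finitely many of these axes pass through a given edge of the Cayley tree. So $\delta A$ is finite when $A$ is a cylinder, and hence when $A$ is any cut. Let $m=m(W)$ be the least value of $|\delta A|$ over all cuts. A cut attaining it is a *minimum cut*.

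We need three counting facts.

**(C1)** *If a cut $N$ splits a minimum cut $A$, then at least $m/2$ lines of $\delta N$ lie inside $A$.*

Indeed, if $d$ is the number of such lines, then
$$2m\le|\delta(A\cap N)|+|\delta(A\setminus N)|=m+2d .$$

**(C2)** *If minimum cuts $A,B$ cross, then half of the lines of $\delta B$ lie inside $A$ and the other half lie inside $A^c$. In particular $\delta A\cap\delta B=\emptyset$. All four corners are minimum cuts.*

Indeed, $B$ splits both $A$ and $A^c$, so equality holds in (C1) for both.

**(C3)** *If $A,B$ are minimum cuts with $B\neq A,A^c$ and $|\delta A\cap\delta B|\ge m/2$, then equality holds and the symmetric difference $A\triangle B$ is a minimum cut.*

Indeed, $A\triangle B$ is a cut and $\delta(A\triangle B)=\delta A\triangle\delta B$.

**Proposition 3.** *If $m\ge3$, then some minimum cut crosses no minimum cut.*

*Proof.* We may assume that two minimum cuts $A,B$ cross. By (C2), $C=A\setminus B$ and $D=A\cap B$ are minimum cuts, and the set $P$ of lines joining them has $m/2\ge2$ elements. Let
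$$\mathcal I=\{E:\ E\text{ is a minimum cut},\ E\subseteq D,\ P\subseteq\delta E\}.$$
Then $D\in\mathcal I$. Two members of $\mathcal I$ do not cross, by (C2). They intersect, and both miss $C$, so one contains the other. Thus $\mathcal I$ is a chain. By (C3), for $E'\subsetneq E$ in $\mathcal I$,
$$\delta E\cap\delta E'=P\quad\text{and}\quad E\setminus E'\text{ is a minimum cut.}\tag{1}$$
Let $Z$ be the intersection of all members of $\mathcal I$. We show that $Z$ is the required cut.

*Step 1: $Z\in\mathcal I$.* Suppose not, so that $\mathcal I$ has no least element. A line of $\delta Z$ lies in $\delta E$ for all sufficiently small $E\in \mathcal I$, so $\delta Z=P$ by (1). The set $Z$ is not open, since otherwise the sets $E\setminus Z$ would form a chain of nonempty compact sets with empty intersection. Choose $x\in Z$ not interior to $Z$.

We claim that $Z\setminus N$ is clopen for every cylinder $N\ni x$. Since $\delta N$ is finite, we can choose $E\in\mathcal I$ such that $E\setminus Z$ contains no end of a line of $\delta N$. By (C1), $N$ splits none of the minimum cuts $E\setminus E'$ in (1). These form a chain with union $E\setminus Z$, so $N$ does not split $E\setminus Z$. The neighbourhood $N\cap E$ of $x$ meets $E\setminus Z$. Hence $E\setminus Z\subseteq N$, and $Z\setminus N=E\setminus N$ is clopen.

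Choose a letter $a$ occurring infinitely often in $x$, and now put $N=[a]$. For infinitely many prefixes $g$ of $x$ we have $x\in gN\subseteq D$. Since $\delta N$ is finite, there are two such prefixes $g_1\ne g_2$ for which
$$Z_1=g_1^{-1}Z\ \text{ and }\ Z_2=g_2^{-1}Z\ \text{ contain the same ends of lines of }\delta N.\tag{2}$$
By the claim, $Z_i\setminus N$ is clopen. Put $P_i=g_i^{-1}P=\delta Z_i$. No line of $P_i$ lies inside $N$, because $g_iN\subseteq D$.

Suppose that $Z_1\setminus N=Z_2\setminus N$. By (2), $Z_1$ and $Z_2$ then agree at both ends of every line not inside $N$, so $P_1=P_2$. Thus $g_1g_2^{-1}\neq1$ permutes $P$, and a nontrivial power of it fixes all ends of the lines of $P$. This is impossible, since $|P|\geq2$.

So we may assume that $U=(Z_1\setminus N)\setminus(Z_2\setminus N)$ is nonempty. It is a cut, and $\delta U\subseteq P_1\cup P_2\cup\delta N$. By (2), $U$ contains no end of a line of $\delta N$, so $\delta U\subseteq P_1\cup P_2$. As $|\delta U|\ge m\geq|P_1\cup P_2|$, the cut $U$ is minimum and $P_1\subseteq\delta U$. Since $g_1U\subseteq Z\subseteq D$, we get $g_1U\in\mathcal I$. But $g_1U$ misses $g_1N$, so it misses $x\in Z$. This contradicts the definition of $Z$.

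*Step 2: no minimum cut $M$ crosses $Z$.* By (C3), $Y=(Z\cup C)^c$ is a minimum cut. Of the lines of $\delta Z$, the $m/2$ lines in $P$ end in $C$, and the other $m/2$ end in $Y$.

Suppose that $M$ crosses $Z$. By (C2), $\delta Z$ is also divided into two halves, one inside $M$ and one inside $M^c$. By (C1), $M$ cannot split all three of the disjoint minimum cuts $Z,C,Y$. So it fails to split $C$ or $Y$, and in either case the two divisions of $\delta Z$ coincide. Hence $P$ lies inside $M$ or inside $M^c$. One of the corners $Z\cap M$, $Z\setminus M$ therefore belongs to $\mathcal I$, although it is strictly smaller than $Z$. This is a contradiction. ∎

**Proposition 4.** *If $m\ge3$, some splitting is invariant under every automorphism preserving $\mathcal L$.*

*Proof.* We use Dunwoody's construction [D, Theorem 2.1]:

> Let $\mathcal E$ be a nonempty family of nonempty proper subsets of a set. Suppose it is closed under complementation, no two members cross, and only finitely many members lie between any two. Then $\mathcal E$ is canonically the set of oriented edges of a tree. Complementation reverses edges, and $A\supseteq B$ if and only if some reduced edge path begins with $A$ and ends with $B$.

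Let a cut $A$ be a union of cylinders of length $\ell$, and let $g=g'g''$ be a reduced product with $|g''|=\ell$. One of $A,A^c$ misses $[g''^{-1}]$, so one of $gA,gA^c$ lies in $[g']$. This has two consequences.

(a) For cuts $B,C$, only finitely many $g$ satisfy $B\subseteq gA\subseteq C$. In particular, the stabilizer of $A$ in $F$ is finite, hence trivial.

(b) Every nonempty open set properly contains a translate of $A$ or of $A^c$.

Let $\mathcal E$ be the family of minimum cuts crossing no minimum cut. It is nonempty by Proposition 3. Let $\mathcal E'\subseteq\mathcal E$ be a nonempty finite union of $F$-orbits, closed under complementation. By (a), it defines an $F$-tree with trivial edge stabilizers.

If $A_1,A_2,\dots$ are the edges leaving a vertex, then every $B\in\mathcal E'$ has $B$ or $B^c$ contained in some $A_i$. By (b), the disjoint cuts $A_i$ therefore have dense union. If there were at most two, they would be a cut and its complement, and the tree would have a loop. So all valences are at least 3, and the tree is a splitting.

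Its size is at most $3n-3$, whatever $\mathcal E'$ is. Hence $\mathcal E$ has finitely many orbits, and we may take $\mathcal E'=\mathcal E$. Every automorphism preserving $\mathcal L$ preserves $\mathcal E$, and so acts on this tree. ∎

The bound $m\ge3$ is needed. The lines of $[a,b]\in F(a,b)$ have $m=2$ and are preserved by all automorphisms, but no splitting is. Non-cyclic subgroups supply the extra lines.

**Lemma 5.** *A filling union of non-cyclic subgroups contains a finite set $W$ with $m(W)\ge3$.*

*Proof.* We begin with an observation, valid for any basis and any cut $A$.

> $(*)$ At some vertex of the Cayley tree, the directions can be partitioned as $\{a\}\sqcup U\sqcup U'$, with $U,U'$ nonempty, so that all ends beyond $U$ lie in $A$ and all ends beyond $U'$ lie in $A^c$.

To see this, take a longest $g$ such that $A$ splits $[g]$, where $[1]=X$. If $g\ne1$, let $a$ be the direction at $g$ towards $1$. If $g=1$, all $2n\geq4$ directions are unsplit, and we set one aside so that both kinds remain.

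By Lemma 1(b), the given union contains a finite filling set $W_0$, with $1\notin W_0$. We first show that $m(W_0)\ge1$. Represent $W_0$ by immersed loops in a rose, choosing the basis to minimize their total length. Suppose that $\delta A=\emptyset$. Regard the directions in $(*)$ as half-edges of the rose. Then no loop takes a turn between $U$ and $U'$. By symmetry, assume that the other half of the petal containing $a$ lies in $U'$.

Pull the vertex apart into an edge, with $U\cup\{a\}$ at one end and $U'$ at the other. Then collapse the edge containing $a$. In the resulting rose, the total length has dropped by the number of turns between $a$ and $U$. By minimality there are none, so no turn joins $U$ to its complement.

Now pull the original vertex apart with only $U$ at one end. No loop crosses the new edge, and the graph has no vertex of valence one. Collapsing the lifts of all other edges in its universal cover gives a splitting in which $W_0$ is elliptic. This contradiction proves $m(W_0)\ge1$.

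For each $w\in W_0$, choose a rank-two subgroup $K_w\ni w$ inside the given union, and a basis of $K_w$. In the Cayley tree of $K_w$, each pair of directions at the identity is traversed by infinitely many axes of elements of $K_w$. For each pair, choose three elements with distinct such axes. Let $W$ consist of all the chosen elements, for all $w\in W_0$.

Since $m(W_0)\geq 1$, any cut has a translate $A$ separating the two ends of some $w\in W_0$. The boundary $\partial K_w$ embeds in $X$, and $A\cap\partial K_w$ is a cut of it. By $(*)$ applied to $K_w$, the cut $A$ separates the ends of three distinct lines of conjugates of elements of $W$. So $m(W)\geq 3$. ∎

Theorem C follows at once from Lemma 5 and Proposition 4.

## 4. Proof of Theorem A

We prove the trichotomy without assuming that the ranks or the number of classes are finite, and deduce finiteness at the end. Put
$$G=\langle\Phi\rangle\le\operatorname{Aut}F,\qquad W=\bigcup_{\psi\in\mathcal P}\operatorname{Fix}\psi .$$
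The set $W$ is $G$-invariant. Since $G=F\langle\psi\rangle$ for every $\psi\in\Phi$, the group $G$ preserves the conjugacy class of each element of $W$.

**Suppose that $W$ does not fill.** Take $T$ as in Lemma 1(a). Its nontrivial vertex groups are exactly the maximal subgroups that are elliptic in every splitting in which $W$ is elliptic. So $G$ permutes them. For $\psi\in\mathcal P$, the group $\operatorname{Fix}\psi$ lies in exactly one of them, which is therefore $\psi$-invariant. The vertex groups arising in this way give (i).

**Suppose that $W$ fills.** By Theorem C there is a $G$-invariant splitting. Choose one, $T$, of maximal size.

Every edge $e$ lies on the axis of an element of $W$, since otherwise collapsing all edges outside $Fe$ would make $W$ elliptic. By Lemma 2, $e$ is fixed by a unique $\psi_e\in\Phi$. Moreover $\psi_e\in\mathcal P$, and $\psi_e$ fixes a whole axis through $e$. In particular $Ge=Fe$. Note also that $G_v=F_v\langle\psi\rangle$ whenever $\psi\in\Phi$ fixes $v$.

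**Claim.** *If $F_v\neq1$, there is an edge $e$ at $v$ such that $F_v\cap\operatorname{Fix}\psi_e\cong\mathbb Z$ and all $\psi_e$-fixed edges at $v$ lie in $F_ve$.*

*Proof.* For $\psi\in\mathcal P$ fixing $v$, put $J_\psi=F_v\cap\operatorname{Fix}\psi$. Suppose that all these groups are non-cyclic, and let $W_v$ be their union.

If $W_v$ fills $F_v$, Theorem C gives a splitting $S$ of $F_v$ on which $G_v$ acts. For each edge $e$ at $v$, its stabilizer $\langle\psi_e\rangle$ in $G_v$ fixes a vertex of $S$, by Lemma 2(b). So the edges at $v$ can be attached to $S$ equivariantly. Blowing up contradicts the maximality of $T$.

If $W_v$ does not fill $F_v$, take a splitting $S$ of $F_v$ in which it is elliptic. Blow up $v$, now only $F$-equivariantly, attaching each edge $e$ to the unique vertex of $S$ fixed by $J_{\psi_e}$. Then collapse all the old edges. Let $\psi\in\mathcal P$ and $1\neq w\in\operatorname{Fix}\psi$.

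- If $w$ is elliptic in $T$, its fixed vertex is fixed by $\psi$. Either that vertex is not blown up, or $w$ is conjugate into $W_v$. So $w$ stays elliptic.
- If $w$ has an axis in $T$, then $\psi_e=\psi$ for every edge $e$ of the axis. Consecutive edges of the axis therefore remain adjacent in the blow-up, and the axis is then collapsed to a point.

Thus $W$ is elliptic in the resulting splitting, a contradiction.

So some $J_\psi$ is cyclic. Since $\operatorname{Fix}\psi$ is not cyclic, $T^\psi\ne\{v\}$, and $\psi$ fixes an edge $e$ at $v$.

Suppose that $\psi$ fixes an edge $e'$ at $v$ outside $F_ve=G_ve$. Let $S$ be the star with leaf set $G_v/\langle\psi\rangle$, on which $F_v$ acts freely and transitively. For $\gamma\in G_v$, attach $\gamma e$ and $\gamma e'$ to the leaf $\gamma\langle\psi\rangle$. Attach all other edges at $v$ to the centre. The leaves acquire valence 3 and the centre has infinite valence, so this blow-up contradicts maximality.

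Finally, $\psi$ fixes an axis through $e$, and hence a second edge at $v$. This edge is $ge$ with $1\ne g\in F_v$. By Lemma 2(a), $g\in J_\psi$, so $J_\psi\cong\mathbb Z$. ∎

If some $F_v$ is nontrivial, take $e$ as in the Claim and put $\varphi_1=\psi_e$. Otherwise $F$ acts freely on $T$. In that case take any $\varphi_1\in\mathcal P$. The graph $T^{\varphi_1}/\operatorname{Fix}\varphi_1$ has nontrivial fundamental group, and we take $e\subseteq T^{\varphi_1}$ projecting to a non-separating edge. Write $H=\operatorname{Fix}\varphi_1$.

Collapse all edges outside $Fe$, obtaining a $G$-invariant splitting $\bar T$ of size one. Let $Y$ be the image of $T^{\varphi_1}$. By Lemma 2(a), its edge set is $He$, so $Y/H$ is a loop or a segment. If it is a segment, then $e$ came from the Claim. In that case no edge of $T^{\varphi_1}$ at $v$ was collapsed, so the stabilizer in $H$ of the image of $v$ is still infinite cyclic.

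Now write $e=[u,v]$ in $\bar T$, take all stabilizers in $\bar T$, and put $A=F_u$. Both $F_u$ and $F_v$ are nontrivial and $\varphi_1$-invariant. Apply Bass–Serre theory to the actions of $F$ on $\bar T$ and of $H$ on $Y$.

- *$Y/H$ is a loop.* Choose $z\in H$ with $zu=v$. Then $F=A*\langle z\rangle$ and $H=(A\cap H)*\langle z\rangle$. This is (ii), with $B=\langle z\rangle$.

- *$Y/H$ and $\bar T/F$ are both segments.* Then $F=A*F_v$ and $H=(A\cap H)*(F_v\cap H)$. This is (ii), with $B=F_v$.

- *$Y/H$ is a segment and $\bar T/F$ is a loop.* Choose $y\in F$ with $yv=u$. Then $F=A*\langle y\rangle$ and $F_v=y^{-1}Ay$. Write $F_v\cap H=\langle y^{-1}hy\rangle$ with $1\ne h\in A$, so that $H=(A\cap H)*\langle y^{-1}hy\rangle$. Since $\varphi_1(y)v=u$, we have $\varphi_1(y)=h'y$ with $h'\in A$. Here $h'\neq1$, because $y\notin H$. As $y^{-1}hy$ is fixed, $\varphi_1(h)=h'hh'^{-1}$. Both $H$ and $F_v$ are closed under taking roots, so $h$ is not a proper power. This is (iii).

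Every edge of $\bar T$ is fixed by an $F$-conjugate of $\varphi_1$. So, by Lemma 2, any $\psi\in\mathcal P$ not isogredient to $\varphi_1$ fixes exactly one vertex. The group of that vertex is $\psi$-invariant and contains $\operatorname{Fix}\psi$. After conjugating $\psi$, this vertex is $u$, or possibly $v$ in the second case. This provides the remaining representatives. Conjugating all the data by one element of $F$ makes any given element of $\mathcal P$ a representative.

**Finiteness.** Let $\iota(\Phi)$ be the sum of $\operatorname{rank}(\operatorname{Fix}\psi)-1$ over the isogredience classes in $\mathcal P$, the empty sum being $0$. We show by induction on $n\ge1$ that $\iota(\Phi)\le n-1$.

Let $A$ be a nontrivial free factor with $\Phi$-invariant conjugacy class. Since $A$ is its own normalizer, the elements of $\Phi$ preserving $A$ restrict to a single class $\Phi_A\in\operatorname{Out}A$. If $A$ is non-cyclic, its centralizer is trivial, so non-isogredient elements have non-isogredient restrictions. In cases (i), (ii) and (iii) respectively, $\iota(\Phi)$ is therefore at most
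$$\sum_j\iota(\Phi_{A_j}),\qquad \iota(\Phi_A)+\iota(\Phi_B)+1,\qquad \iota(\Phi_A)+1 .$$
Each of these is at most $n-1$ by induction. This completes the proof of Theorem A, and also proves the Bestvina–Handel bound. ∎

## 5. Proof of Theorem B

We use induction on $n$. If $\operatorname{Fix}\varphi=\langle w_1\rangle$, take $r=1$, $K_1=F$, $s=0$ and $L_0=1$. The element $w_1$ is not a proper power, since roots in $F$ are unique.

Otherwise, Theorem A gives a proper $\varphi$-invariant free factor $A$ of one of the three kinds below. In each case $A\cap\operatorname{Fix}\varphi\neq1$, so we can decompose $A$ by induction.

- If $F=A*B$ and $\operatorname{Fix}\varphi\le A$, replace $L_s$ by $L_s*B$.
- If (ii) holds with $\varphi_1=\varphi$, add $K_{r+1}=B$ and a generator $w_{r+1}$ of $B\cap\operatorname{Fix}\varphi$. This subgroup is closed under roots, so $w_{r+1}$ is not a proper power. Each $H_j$ becomes $H_j*B$, which is still invariant.
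- If (iii) holds with $\varphi_1=\varphi$, add $y_{s+1}=y$, $L_{s+1}=1$, $h_s=h$ and $h_s'=h'$. Here $h,h'\in A=H_s$, as required. ∎

## 6. The correction is necessary

Theorem 1.4 of [MV], as printed, asserts a decomposition as in Theorem B with $L_0=\dots=L_{s-1}=1$. The following automorphism has no such decomposition.

In $F=F(a,b,c,y)$, put
$$p=a^2b^3,\qquad q=c^{-1}pc,\qquad h=p^2q^3,$$
and define
$$\varphi(a)=a,\qquad\varphi(b)=b,\qquad\varphi(c)=pcp,\qquad\varphi(y)=p^{-1}hy .$$
Then $\varphi(q)=p^{-1}qp$ and $\varphi(h)=p^{-1}hp$. So $\varphi$ fixes $a$, $b$ and $y^{-1}hy$.

The automorphism $\psi=p\varphi$, that is, $x\mapsto p\varphi(x)p^{-1}$, fixes $p$ and $q$. It is not isogredient to $\varphi$. Indeed, $\psi=g\varphi g^{-1}$ would give $p=g\varphi(g)^{-1}$. But in the abelianization, the image of $\varphi-1$ is generated by $2p$, and $p\neq0$.

**A free factor containing $h$ contains $a,b,c$.** If $x,z$ do not commute, then $x^2z^3$ lies in no proper free factor of $\langle x,z\rangle$. Otherwise it would be primitive, since its exponent sums are coprime, whereas $\langle x,z\mid x^2z^3\rangle$ maps onto $\mathbb Z/2*\mathbb Z/3$. By Kurosh's theorem, a free factor of $F$ containing $x^2z^3$ therefore contains $x$ and $z$.

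So a free factor containing $h$ contains $p$ and $q$, hence $a$, $b$ and $c^{-1}ac$. Free factors are malnormal, so it contains $c$. In the same way, a free factor containing $a$ and $y^{-1}hy$ contains $y^{-1}\langle a,b,c\rangle y$ and then $y$, so it equals $F$.

**The factors $K_i$ would have rank at most 2.** Suppose that the printed decomposition exists, and write $H_j=K_1*\dots*K_r*\langle y_1,\dots,y_j\rangle$. These subgroups are $\varphi$-invariant. The free factor $H_s$ contains $\operatorname{Fix}\varphi$, so $H_s=F$. The group $\operatorname{Fix}\varphi$ properly contains the free factor $\langle a,b\rangle$, so its rank is at least 3. Thus $r+s\geq3$. Since $\sum_i\operatorname{rank}K_i+s=4$, every $K_i$ has rank at most 2.

**Some $K_i$ would contain a conjugate of $h$.** Suppose that $J=g\langle p,q\rangle g^{-1}$ lies in $H_j$, as holds for $j=s$. It is fixed pointwise by $\psi'=g\psi g^{-1}$. Write $\psi'=f\varphi$ with $f\in F$. Then $J\le H_j\cap fH_jf^{-1}$, so $f\in H_j$.

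If $j\geq1$, consider the Bass–Serre tree of $H_j$ with an edge from $tH_{j-1}$ to $ty_j^{-1}H_{j-1}$ for each $t\in H_j$. If $j=0$ and $r\ge2$, consider the tree with an edge from $t$ to $tK_i$ for each $t\in H_0$ and each $i$. In both cases $\varphi$ acts on the tree and fixes an edge in every $H_j$-orbit.

If $\psi'$ fixed an edge, it would equal an $H_j$-conjugate of $\varphi$, as in Lemma 2(a). This has been excluded. By Lemma 2(b), $\psi'$ therefore fixes exactly one vertex, and $J$ fixes it too. Descending from $j=s$, we find that $\langle p,q\rangle$ is conjugate into some $K_i$.

Hence $h$ lies in a free factor of rank at most 2. But that free factor must contain $a,b,c$, a contradiction. ∎
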